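# Robust Chaos in Binary Systems with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waelbroeck and Zertuche showed that a chaotic attractor in the space of binary histories $\mathcal B^\infty$ is a Cantor set. We determine when such attractors can survive all small perturbations of the system. Let $\omega_n$ measure the influence of events more than $n$ steps in the past, and suppose that $\omega_{2n}/\omega_n$ converges. Chaotic Cantor attractors occur on an open set of threshold systems if and only if the limit is positive. If the limit is zero, an open dense set of systems has a finite attractor. For every power law, the chaotic open set can be centred on a single linear neuron.

## 1. Introduction.

Rigorous results on threshold systems with fading memory have so far pointed to periodicity. Caianiello's neuron with exponential memory has Cantor attractors, but only for exceptional inputs [3]. Cessac proved that a discrete-time spiking network is generically periodic [4]. These models are piecewise contractions, a class which contains Cantor attractors and even examples of positive entropy [5]. Typical periodicity was nevertheless proved for such maps by Nogueira, Pires and Rosales on the interval [6], and in higher dimension by Jain and Liverani [7] and by Gaivão and Pires [8]. In all these results the past is forgotten exponentially fast.

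Waelbroeck and Zertuche [1] introduced a setting which allows any rate of forgetting. A state is an infinite history of $N$-bit vectors, and the next vector is given by the signs of $N$ continuous functions of that history. Their main theorem says that a chaotic attractor is a Cantor set. They assumed that the functions never vanish, and they later observed that the attractor is then finite [2]. Chaos therefore requires functions with zeros. For this case Ref. [2] gives numerical evidence from a neural network with memory.

We ask whether a chaotic Cantor attractor can exist without fine tuning. The answer depends on the decay $\omega_n$ of the memory.

* If $\omega_{2n}/\omega_n$ stays away from zero, there is an open set of systems, each of which has a stable chaotic Cantor attractor. In these systems *every* orbit has a Cantor limit set. For $\omega_n=n^{-\alpha}$, with any $\alpha>0$, the open set contains a single linear neuron (Theorem 1).
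* If $\omega_{2n}/\omega_n\to0$, systems with a finite attractor contain an open dense set. This covers decay far slower than exponential. Under a stronger condition, satisfied by all stretched exponentials, the same holds within the class of neural networks (Theorem 2).

To our knowledge, no open set of aperiodic systems was known in this setting. The nearest analogue concerns maximizing measures rather than orbits. These are generically periodic for Lipschitz potentials by a theorem of Contreras, while Jiang, Li and Sun found an open set of aperiodic examples for a polynomial modulus [9].

Our construction uses Toeplitz sequences [10], Sidon sets [11], and the known possibility of trading neurons for memory [12]. Its robustness comes from overlapping ranges of correction, as in blenders and in redundant analog-to-digital converters [13]. The proof of Theorem 2 is in the spirit of entropy compression [14].

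We first recall the setting of Ref. [1]. Let $\mathcal B=\{0,1\}^N$, and let $\mathcal B^\infty$ be the compact space of histories $S=(S(0),S(-1),\dots)$ with entries in $\mathcal B$. The neighbourhood $\mathcal N_n(S)$ consists of the histories with the same $n$ most recent entries as $S$. For $x\in\mathcal B^{\mathbb Z}$ put $x^t=(x(t),x(t-1),\dots)$. Words are written in chronological order. A history *ends in* a word $u$ if $u$ lists its most recent entries, and $\bar u$ is the history which ends in $u$ and is zero before it.

*Definition 1*: A *rule* is a continuous function $f:\mathcal B^\infty\to\mathbb R^N$. It induces the map
$$F(S)=\big(\Theta(f(S)),S(0),S(-1),\dots\big),$$
where $\Theta$ acts on each component, with value $1$ on positive numbers and $0$ otherwise. The *output* of an orbit is its sequence of new entries. Its *limit set* $\Omega(S)$ is the set of subsequential limits of $F^t(S)$ as $t\to\infty$.

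*Definition 2*: Let $\Lambda$ be compact and nonempty, with $F(\Lambda)\subset\Lambda$. The map $F$ is *chaotic* on $\Lambda$ if it is:

i) *transitive*: for nonempty relatively open $U,V\subset\Lambda$, some $F^t(U)$ meets $V$;

ii) *sensitive*: there is $n$ such that each neighbourhood of each $S\in\Lambda$ contains an $S'\in\Lambda$ with $F^t(S')\notin\mathcal N_n(F^t(S))$ for some $t$.

*Definition 3*: A *trapping region* is a closed set $\mathcal M$ with $F(\mathcal M)\subset\mathcal M$. Its *attractor* is $\bigcap_t\overline{F^t(\mathcal M)}$. An attractor is *chaotic* if $F$ is chaotic on it, and *stable* if it has a basis of neighbourhoods which are trapping regions.

The closures in Definition 3 are needed because $F$ may be discontinuous. Stability is an additional property, not required in Ref. [1].

## 2. The Space of Rules on $\mathcal B^\infty$.

We use the maximum norm on $\mathbb R^N$ and write
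$$\operatorname{var}_nf=\sup\{|f(S)-f(S')|:S'\in\mathcal N_n(S)\}.$$

*Definition 4*: A *modulus* is a positive nonincreasing sequence $(\omega_n)_{n\ge1}$ tending to zero. The Banach space $\mathcal R_\omega$ consists of the rules with
$$\|f\|_\omega=\sup|f|+\sup_{n\ge1}\frac{\operatorname{var}_nf}{\omega_n}<\infty .$$
Its subspace $\mathcal L_\omega$ consists of the *neural networks*
$$f_i(S)=\theta_i+\sum_{s\ge0}\sum_{j=1}^NJ_{ij}(s)S_j(-s),$$
with absolutely summable weights.

For a network, $\operatorname{var}_nf=\max_i\sum_{s\ge n}\sum_j|J_{ij}(s)|$. The rules which are Lipschitz for the metric of Ref. [1] correspond to $\omega_n=2^{-n/2}$.

*Definition 5*: Let $X_f$ be the set of $x\in\mathcal B^{\mathbb Z}$ such that
$$\big(2x_i(t+1)-1\big)f_i(x^t)\ge0\qquad(1\le i\le N) \tag{1}$$
for all $t$. The rule $f$ is *tame* if $X_f$ is finite.

The set $X_f$ is compact and shift invariant. It is nonempty, since it contains the limits of the forward translates of any orbit.

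*Lemma 1*: Tame rules form an open set in the supremum norm. For a tame rule every output is eventually periodic and $\bigcap_t\overline{F^t(\mathcal B^\infty)}$ is finite. In particular, there is no chaotic attractor.

*Proof*: Let $f$ be tame, and let $p$ be a common period of the elements of $X_f$. Call a word of length $p+1$ legal if it occurs in $X_f$. A sequence whose words of this length are all legal is $p$-periodic, and hence is a piece of an element of $X_f$.

Suppose that $f^{(j)}\to f$ uniformly and that $x^{(j)}$ satisfies (1) for $f^{(j)}$ when $|t|\le j$. Every limit of the $x^{(j)}$ then lies in $X_f$. By compactness there is therefore a $T$ with the following property. For all $f'$ near $f$, a sequence satisfying (1) for $f'$ on $[t-T,t+T]$ has a legal word at position $t$.

Thus $X_{f'}\subset X_f$. Also, every output of $f$ agrees with an element of $X_f$ after a uniformly bounded time, which gives the second assertion. A map is never sensitive on a finite set. ∎

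*Lemma 2*: Suppose that $f$ is not tame and that no component of $f$ vanishes at a periodic history. Then $X_f$ carries a shift-invariant probability measure without atoms.

*Proof*: Atoms of an invariant measure are periodic, so it suffices to find an infinite minimal subset of $X_f$. Suppose there is none.

Let $x\in X_f$ be periodic. For some $n$, the signs of the $f_i$ are constant on each $\mathcal N_n(x^t)$. Any $y\in X_f$ which agrees with $x$ on $(-n,0]$ therefore agrees with it at all later times. These $y$ form a neighbourhood $U_x$ of $x$.

Each forward orbit closure of the shift contains a minimal set, so each forward orbit enters some $U_x$. By compactness, finitely many $x$ and a bounded time $T$ suffice. The elements of $X_f$ then have finitely many restrictions to $[T,\infty)$. By shift invariance the same bound holds on every $[-n,\infty)$. Hence $X_f$ is finite, a contradiction. ∎

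## 3. Robust Chaos in $\mathcal B^\infty$.

*Theorem 1*: Let $N\ge1$, and suppose that $\omega_{2n}\ge\gamma\omega_n$ for all $n$, where $0<\gamma<1$. There is an open ball in $\mathcal R_\omega$ such that, for every rule in it:

i) the limit set of every orbit is a Cantor set, so that no output is eventually periodic;

ii) there is a stable chaotic attractor $\Lambda$, which is a Cantor set, and every orbit starting in $\Lambda$ is dense in $\Lambda$.

If $\omega_n=n^{-\alpha}$ with $\alpha>0$, the centre of the ball can be taken in $\mathcal L_\omega$. For $N=1$ it is a single neuron with nonpositive weights.

The idea is to build a neuron which measures an unknown error in its threshold and approximately cancels it once per period. At those instants a much weaker copy of the neuron controls the output and reduces the error further. We begin with one stage of this process.

A *pattern* is a periodic sequence of zeros, ones and blanks $*$. A binary sequence *follows* a pattern if the two agree outside the blanks.

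*Lemma 3*: There is an absolute constant $C_0$ with the following property. Let $m\ge3$ and $\ell\ge1$ be integers with $2^\ell\ge C_0(m+\ell)^3$. Put $a=2^{2-m}$ and $Q=2^\ell$, and let $\chi_0,\chi_1\in[-1,1]$. There exist:

* integers $4\le b\le L\le C_0(m+\ell)^3$, depending only on $m$ and $\ell$;
* a function $\psi(y_1,\dots,y_{L-1})=b-\sum_sw_sy_s$, with $w_s\ge0$ and $\sum_sw_s=L^2$;
* $Q$-periodic patterns $\pi_d$, $0\le d<2^m$, each containing both digits and exactly one blank per period,

for which the following holds. Consider the recursion
$$y(t)=\Theta\Big(\psi\big(y(t-1),\dots,y(t-L+1)\big)+c+\zeta(t)+\chi\big(y(t-Q),y(t-2Q),\dots\big)\Big). \tag{2}$$
Here $|c|\le1$, $|\zeta(t)|\le a$, and $\chi$ is any continuous function, nonincreasing in each variable, with $\chi(0,0,\dots)=\chi_0$ and $\chi(1,1,\dots)=\chi_1$. Put $\rho(d)=c+2-ad$.

i) If the $L-1$ values before a blank follow $\pi_d$, then $\psi=2-ad$ at that blank.

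ii) Any sequence satisfying (2) for all large $t$ eventually follows a translate of some $\pi_d$ with $|\rho(d)|\le3a$.

iii) Some $d$ satisfies $|\rho(d)|<a$. For such a $d$, if the $L-1$ values before $t$ follow a translate of $\pi_d$, then so does the value $y(t)$ given by (2).

Statements i)–iii) also hold for the truncation $\max(-4,\min(4,\psi))$ of $\psi$.

*Proof*: The terms added to $\psi$ in (2) have total size at most $3$. Thus $\psi\ge4$ forces a one, and $\psi\le-4$ forces a zero.

*Delays.* Let $r=C(m+\ell)$, where $C$ is a sufficiently large absolute integer. Put
$$h_0=0,\qquad h_1=1,\qquad h_j=3(j+2rj^2)\quad(2\le j\le r).$$
The differences $h_j-h_i$, $i<j$, are distinct. Indeed, if neither index is $1$, then $(h_j-h_i)/3$ determines $j-i$ by reduction modulo $2r$, and then determines $j+i$. The remaining differences are $1$ and the numbers $h_j-1\equiv2\pmod3$.

Let $\Gamma$ be the set of these differences. We have $2\notin\Gamma$, and reduction modulo $3$ gives
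$$s\in\Gamma,\ s-1\in\Gamma\quad\Longrightarrow\quad s\in\{h_2,\dots,h_r\}. \tag{3}$$

Let $L$ be the least power of two exceeding $3h_r$. Put $T=L-h_r-1\ge2h_r$ and $b=8r+4$. Since $L\le54r^3$, we may take $C_0=54C^3$. Then $Q=2^\kappa L$ with $0\le\kappa\le\ell$.

Call the delays in $[1,T]\setminus\Gamma$ *forbidden*. We will choose the weights so that:

* $w_s\ge b+4$ if $s$ is forbidden;
* $w_1=0$, and $w_{h_r-h_i}=0$ for all $i<r$;
* $\sum_{s>T}w_s\le8r$.

*The clock.* These conditions already force a regular rhythm. While (2) holds, two ones at distance at most $T$ are at distance at most $h_r$. Take a one at time $s$, and let $s'\le s+h_r$ be the last one in $[s,s+T]$. Any later one is more than $T-h_r\ge h_r$ steps after $s'$, and so more than $T$ steps after it. Hence a run of $T$ zeros occurs. This is also true if there are no ones.

Let $t_0$ immediately follow such a run. At $t_0$ and $t_0+1$ we have $\psi\ge b-8r=4$, so both outputs are ones. By (3), further ones up to time $t_0+h_r$ can occur only at the times $t_0+h_j$. At $t_0+h_r$ we again have $\psi\ge4$.

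Each of the next $T$ times lies at a distance in $(h_r,T]$ from $t_0$ or from $t_0+h_r$, so its output is zero. The argument now repeats from $t_0+L$. The output therefore consists of *bursts* starting every $L$ steps. We call position $h_j$ in a burst *gate* $j$.

*The circuit.* From the second burst on, the only ones which gate $j$ can see are:

* gates $i<j$ of the same burst, at delay $h_j-h_i$;
* gates $i>j$ of the previous burst, at delay $L-(h_i-h_j)>T$.

Different pairs $(i,j)$ have different delays, so their weights can be assigned independently. Since gate $0$ always fires, we give gate $j$ a bias $\beta\in[0,4]$ by setting $w_{h_j}=b-\beta$. Bias $4$ and input weights $8$ produce a NOR gate. Unspecified connections have weight zero. Between gates $1$ and $r$ we place the following, in order.

1. There are $m+\kappa$ *register* gates. Each is the negation of one output gate of the previous burst. They hold the binary digits of an integer $d\in[0,2^m)$ and of a counter modulo $2^\kappa$.
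2. An *upper test* has $\psi=2-ad-2a-\chi_0$, and a *lower test* has $\psi=2-ad+2a-\chi_1$. Both read the digits of $d$ with weights $a2^i$.
3. A *free gate* has $\psi=2-ad-8\nu$, where $\nu$ is the number of ones in the counter. No gate reads it.
4. A NOR circuit computes, in its output gates, the negated digits of the next register. The counter increases by one. The integer $d$ increases by one if the upper test gives $1$, and decreases by one if the lower test gives $0$.

Addition with carry needs $O(m+\kappa)$ NOR gates, so the circuit fits if $C$ is large. Spare gates are NOR gates without inputs. Give the forbidden delays weight $b+4$. Every weight is now at most $b+4\le L$, so we can increase $w_2$ until the total is $L^2$. The three conditions on the weights hold.

Let $\pi_d$ be the pattern in which the register holds $d$, the counter cycles, and the upper and lower tests give $0$ and $1$. The NOR gates take the resulting values. The free gate is blank when the counter is zero, and is $0$ otherwise. This gives i).

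*Convergence.* Since $\chi_1\le\chi\le\chi_0$, the arguments of $\Theta$ at the two tests are
$$\rho(d)-2a+\zeta+(\chi-\chi_0)\le\rho(d)-a,$$
$$\rho(d)+2a+\zeta+(\chi-\chi_1)\ge\rho(d)+a.$$
The upper test can give $1$ only if $\rho(d)>a$. The lower test can give $0$ only if $\rho(d)\le-a$. Moreover $\rho(0)>0>\rho(2^m-1)$, and successive values of $\rho$ differ by $a$. This proves iii), and shows that $d$ never leaves its range.

Every change of $d$ reduces $|\rho(d)|$ by $a$, so $d$ is eventually constant. From then on the tests give $0$ and $1$, and the output follows $\pi_d$.

Since $L$ divides $Q$, the first arguments of $\chi$ at a test are earlier outputs of the same test. By continuity, $\chi\to\chi_0$ along the upper tests and $\chi\to\chi_1$ along the lower tests. The outcomes of the tests now give $\rho(d)\le3a$ and $\rho(d)\ge-3a$. This proves ii).

Finally, $|\psi|\le4$ at the tests and at the blank, while all other outputs were forced. Truncation therefore changes none of the arguments. ∎

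*Proof of Theorem 1*: Rescale $\omega$ so that $\omega_1=1$.

*The central rule.* Take $m$ large, and put $a=2^{2-m}$ and $\lambda=4a$. Let $P_0=1$. For $k\ge1$, let $P_k$ be the largest power of two with $\omega_{P_k}\ge\lambda^k$. Write $P_{k+1}/P_k=2^{\ell_k}$.

The hypothesis gives $\ell_k\ge\lfloor\log\lambda/\log\gamma\rfloor$, which grows linearly with $m$. For large $m$, Lemma 3 therefore applies to $(m,\ell_k)$ for all $k$. Let $L_k$ and $\psi_k$ be the resulting lengths and functions. The parameters $\chi_0,\chi_1$ are specified below.

If $\omega_n=n^{-\alpha}$, then $\ell_k\le1+m/\alpha$, so $|\psi_k|\le K$ with $K=\sup_kL_k^2=O(m^6)$. For any other modulus we use the truncated functions and put $K=4$. In both cases we take $m$ so large that $K\lambda/(1-\lambda)\le1$.

The values $\psi_j(0,\dots,0)$ and $\psi_j(1,\dots,1)$ do not depend on $\chi_0,\chi_1$. At level $k$ we may therefore choose, without circularity,
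$$\chi_e=\sum_{j>k}\lambda^{j-k}\psi_j(e,\dots,e)\in[-1,1],\qquad e=0,1.$$
Define
$$\Psi_k(S)=\psi_k\big(S_1(1-P_k),S_1(1-2P_k),\dots,S_1(1-(L_k-1)P_k)\big),$$
$$f_1=\sum_{k\ge0}\lambda^k\Psi_k,\qquad f_i=-1\quad(i\ge2).$$

The function $\Psi_k$ depends only on the last $P_{k+1}-1$ entries. If $k$ is least with $P_{k+1}>n$, then $\operatorname{var}_nf\le2K\lambda^k/(1-\lambda)$, while $\omega_n\ge\lambda^{k+1}$. Hence $f\in\mathcal R_\omega$. For a power law, $f$ is a network with nonpositive weights.

*Perturbations.* Let $\|g\|_\omega<\gamma^2a/2$, and let $F$ be induced by $f+g$. For $k\ge1$,
$$\omega_{P_k-1}\le\omega_{P_k/2}\le\gamma^{-2}\omega_{2P_k}<\gamma^{-2}\lambda^k .$$
Together with $\operatorname{var}_0g\le2\sup|g|$, this gives
$$\operatorname{var}_{P_k-1}g\le a\lambda^k\qquad(k\ge0). \tag{4}$$
All output components except the first are zero. We identify a bit $y$ with $(y,0,\dots,0)\in\mathcal B$.

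For a binary word $v$ of length $P_k-1$, put
$$c(v)=\lambda^{-k}\Big(g_1(\bar v)+\sum_{j<k}\lambda^j\Psi_j(\bar v)\Big).$$
Call $v$ *balanced* if $|c(v)|\le1$. The empty word is balanced. If $S$ ends in $v$, then (4) gives
$$\lambda^{-k}(f_1+g_1)(S)=\Psi_k(S)+c(v)+\zeta+\sum_{j>k}\lambda^{j-k}\Psi_j(S),\qquad|\zeta|\le a. \tag{5}$$

The last sum reads only delays divisible by $P_{k+1}$, and has the properties required of $\chi$. Thus, if $v$ is balanced and an output follows the pattern $(v*)^\infty$, the bits in its blanks obey (2) with $c=c(v)$.

Let $y_1,\dots,y_{Q-1}$ be the digits between two blanks of the level-$k$ pattern $\pi_d$, and put
$$v[d]=v\,y_1\,v\,y_2\cdots y_{Q-1}\,v .$$
This word has length $P_{k+1}-1$. By (4) and Lemma 3 i),
$$|\lambda c(v[d])-\rho(d)|\le a .$$
Since $\lambda=4a$, the word $v[d]$ is balanced whenever $|\rho(d)|\le3a$.

*Limit sets.* Fix an initial history $S$. By Lemma 3 ii) and induction, there are balanced words $v_k$, with $v_0$ empty and $v_{k+1}=v_k[d_k]$, such that the output eventually follows a translate of $(v_k*)^\infty$ for every $k$.

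Let $\mathcal M_k$ be the set of histories whose last $P_k$ entries occur as a word in $v_k0v_k$ or in $v_k1v_k$. These sets are nonempty, open, closed and nested. Put $\Lambda=\bigcap_k\mathcal M_k$.

The orbit eventually stays in each $\mathcal M_k$, so $\Omega(S)\subset\Lambda$. Both $v_k0v_k$ and $v_k1v_k$ occur in $v_{k+1}$, which is written infinitely often. Hence $\Omega(S)=\Lambda$.

Let $u$ consist of the last $P_k$ entries of a point of $\Lambda$, and write $v_{k+1}=v'uv''$. Both $0v'u$ and $1v'u$ occur in $v_{k+2}$. Thus $\Omega(S)$ contains two distinct points ending in $u$. It follows that $\Lambda$ is perfect. It is also compact and totally disconnected, so it is a Cantor set. This proves i).

*A stable attractor.* Now construct words $v_{k+1}=v_k[d_k]$ by choosing $|\rho(d_k)|<a$ at every level. Define $\mathcal M_k$ and $\Lambda$ as before.

Let $S\in\mathcal M_k$, and align its last $P_k$ entries with $(v_k*)^\infty$. If the next position is a blank, either output follows the pattern. Otherwise, for some $j<k$, it is a blank of $(v_j*)^\infty$ but not of $(v_{j+1}*)^\infty$. Then $S$ ends in $v_j$, and the entries read by $\Psi_j$ follow $\pi_{d_j}$. By (5) and Lemma 3 iii), the next output follows the pattern too.

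The orbit thus follows $(v_k*)^\infty$ forever, so each $\mathcal M_k$ is a trapping region and $F(\Lambda)\subset\Lambda$. The argument for i) shows that $\Lambda$ is a Cantor set and that $\Omega(S)=\Lambda$ for every $S\in\Lambda$. Hence $F$ is transitive on $\Lambda$, and $\overline{F^t(\Lambda)}=\Lambda$ for all $t$. So $\Lambda$ is an attractor, and the sets $\mathcal M_k$ make it stable.

Finally, any neighbourhood of $S\in\Lambda$ contains $S'=F^p(S)$ for some $p\ge1$. If $F^t(S')\in\mathcal N_1(F^t(S))$ for all $t$, the output of $S$ would be periodic, contradicting i). Thus $F$ is sensitive on $\Lambda$. ∎

## 4. Rapidly Fading Memory.

*Theorem 2*: Let $N\ge1$.

i) If $\omega_{2n}/\omega_n\to0$, the tame rules are open and dense in $\mathcal R_\omega$.

ii) If $n^{10}\omega_{2n}/\omega_n\to0$, the tame networks are open and dense in $\mathcal L_\omega$.

We will perturb the rule at random on every time scale. An orbit can branch only where the rule is nearly zero. Such an event reveals more information about the perturbation than the branching creates, and this will bound the entropy of long words.

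Fix $f\in\mathcal R_\omega$ and $\varepsilon>0$. Put $n_k=2^k$ and $\sigma_k=\varepsilon\omega_{n_k}$. We consider random rules $g=\sum_{k\ge0}g^{(k)}$, where $g^{(k)}$ depends on the last $n_k$ entries and $|g^{(k)}|\le\sigma_k$. Set
$$f^{(k)}=f+\sum_{j<k}g^{(j)},\qquad\tau_k=\sum_{j\ge k}(\operatorname{var}_{n_j}f+\sigma_j).$$
Since $\omega_{n_{k+1}}/\omega_{n_k}\to0$, we have $\|g\|_\omega\le C\varepsilon$, with $C$ depending only on $\omega$. Also
$$\tau_k=O(\omega_{n_k}),\qquad\tau_{k+1}/\sigma_k\to0. \tag{6}$$
Let $\mathcal G_k$ be the $\sigma$-algebra generated by $g^{(0)},\dots,g^{(k-1)}$.

*Definition 6*: Let $x\in X_{f+g}$, and let $u$ be the word of length $n_k$ ending at time $t$. The time $t$ is *$(k,i)$-critical* if $|f_i^{(k)}(\bar u)|\le\tau_k$.

*Property 1*: If $t$ is not $(k,i)$-critical, then $u$ and $f^{(k)}$ determine $x_i(t+1)$. Every $(k+1,i)$-critical time is $(k,i)$-critical.

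*Proof*: The first statement follows from (1) and $|(f+g)(x^t)-f^{(k)}(\bar u)|\le\tau_k$. For the second, let $v$ be the word of length $n_{k+1}$ ending at $t$. Then
$$|f^{(k+1)}(\bar v)-f^{(k)}(\bar u)|\le\operatorname{var}_{n_k}f+\sigma_k=\tau_k-\tau_{k+1}.\qquad∎$$

A *stationary solution* is a random sequence $x$, almost surely in $X_{f+g}$, whose conditional law given $(g^{(k)})_{k\ge0}$ is shift invariant. For such a solution put
$$W_k=(x(1),\dots,x(2n_k)),\qquad U_k=H(W_k\mid\mathcal G_k).$$
Entropy $H$ and mutual information $I$ are measured in bits [15]. The chain rule gives
$$U_{k+1}-U_k=H(W_{k+1}\mid W_k,\mathcal G_k)-I(W_{k+1};g^{(k)}\mid\mathcal G_k). \tag{7}$$
We need three lemmas to estimate these terms.

*Lemma 4*: Let $Y,Z$ be random variables with finitely many values. Suppose that a random variable $G$ almost surely belongs to a set $E_{Y,Z}$, where $\mathbb P(G\in E_{y,z})\le2^{-q(y,z)}$ for all $y,z$. Then
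$$I(Y;G)\ge\mathbb E\,q(Y,Z)-H(Z\mid Y).$$

*Proof*: Given $(Y,Z)=(y,z)$, the law of $G$ is carried by $E_{y,z}$. By Jensen's inequality, its relative entropy with respect to the unconditional law is at least $q(y,z)$. Averaging gives $I(Y,Z;G)\ge\mathbb E\,q(Y,Z)$. Finally, $I(Y,Z;G)\le I(Y;G)+H(Z\mid Y)$. ∎

*Lemma 5*: Under the hypothesis of Theorem 2 i), the law of $g$ can be chosen so that:

a) almost surely, no component of $f+g$ vanishes at a periodic history;

b) $\sup_kU_k<\infty$ for every stationary solution.

*Proof*: For a word $u$, let $\hat u$ be the history obtained by continuing $u$ into the past with its least period. Given $\mathcal G_k$, choose the values $g_i^{(k)}(u)$ independently for all $i$ and all $u\in\mathcal B^{n_k}$. Each is uniform on $[\sigma_k/2,\sigma_k]$ if $f_i^{(k)}(\hat u)\ge0$, and uniform on $[-\sigma_k,-\sigma_k/2]$ otherwise. It follows that
$$|f_i^{(k)}(\hat u)|\ge\sigma_{k-1}/2\qquad(u\in\mathcal B^{n_{k-1}}). \tag{8}$$

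The Fine–Wilf theorem [16] says that a word of length at least $p+q$ with periods $p,q$ has period $\gcd(p,q)$. Thus, if $u$ has a period $q\le|u|/2$, then $\hat u$ is its $q$-periodic continuation.

A periodic history $S$ therefore has the form $\hat u$ in (8) for every large $k$. Since $|f+g-f^{(k)}|\le\tau_k$, statement a) follows from (6).

Next let $k$ be large. We claim that the word $v$ of length $n_k$ at a $(k,i)$-critical time has no period $q\le n_{k-2}$. Otherwise, let $u$ be its last $n_{k-1}$ entries. Then $\hat u$ ends in $v$, and
$$|f_i^{(k)}(\hat u)|\le\tau_k+\operatorname{var}_{n_k}f\le2\tau_k,$$
contrary to (6) and (8). Consequently, two $(k,i)$-critical times with the same word of length $n_k$ are more than $n_{k-2}$ steps apart.

Put
$$D_k=n_k\sum_i\mathbb P\big(0\text{ is }(k,i)\text{-critical}\big).$$
Passing from $W_k$ to $W_{k+1}$ adds $2n_k$ entries. By Property 1, each new bit is determined unless the preceding time is critical for its component. Stationarity gives
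$$H(W_{k+1}\mid W_k,\mathcal G_k)\le2D_k .$$

Let $Z$ be the set of pairs $(t,i)$ such that $n_{k+1}<t\le2n_{k+1}$ and $t$ is $(k+1,i)$-critical. Then $\mathbb E|Z|=D_{k+1}$. By Property 1, $Z$ is a subset of the level-$k$ critical pairs in this interval, which are known from $W_{k+1}$ and $\mathcal G_k$. Hence
$$H(Z\mid W_{k+1},\mathcal G_k)\le2D_k .$$

Given $\mathcal G_k$ and $W_{k+1}$, each $(t,i)\in Z$ confines one number $g_i^{(k)}(u)$ to a known interval of length $2\tau_{k+1}$. Here $u$ is the word of length $n_k$ ending at $t$. By the claim, at most eight pairs concern the same number.

Under the law of $g^{(k)}$ given $\mathcal G_k$, these numbers are independent, and each restriction has probability at most $2^{-\Delta_k}$, where
$$\Delta_k=\log_2\frac{\sigma_k}{4\tau_{k+1}}\to\infty .$$
Apply Lemma 4 conditionally on $\mathcal G_k$, with $Y=W_{k+1}$ and $G=g^{(k)}$. With (7), this gives
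$$U_{k+1}-U_k\le4D_k-\tfrac18\Delta_kD_{k+1}.$$
Thus $U_k+4D_k$ is eventually nonincreasing, which proves b). ∎

*Lemma 6*: Under the hypothesis of Theorem 2 ii), the conclusions of Lemma 5 hold for a random $g\in\mathcal L_\omega$.

*Proof*: Put
$$z_k(t)=\big(1,x(t),\dots,x(t-n_k+1)\big)\in\{0,1\}^{1+Nn_k},\qquad g_i^{(k)}(x^t)=\xi_{k,i}\cdot z_k(t).$$
All coordinates of all the $\xi_{k,i}$ are independent, and those of $\xi_{k,i}$ are uniform on $[-\delta_k,\delta_k]$, where $\delta_k=\sigma_k/(1+Nn_k)$. Each $(f+g)_i(S)$ has a density, because of the constant coordinate. There are only countably many periodic histories, so a) holds.

Let $J$ be an interval of $n_{k-2}$ times. Call a $(k,i)$-critical time $t\in J$ *dependent* if $z_{k-1}(t)$ is a real linear combination of the vectors $z_{k-1}(t')$ at earlier $(k,i)$-critical times of $J$. Call it *independent* otherwise. Let $R_{k,i}(J)$ count the independent times, and put
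$$D_k=\mathbb E\sum_iR_{k,i}(J).$$
By stationarity this does not depend on $J$. The first critical time, if there is one, is independent.

At each dependent time choose, by a fixed convention, a relation $z_{k-1}(t)=\sum_{t'}c_{t'}z_{k-1}(t')$. We claim that
$$x(t+1)=\sum_{t'}c_{t'}x(t'+1) \tag{9}$$
at every dependent time except possibly the last. The argument is Massey's [17].

Let $B$ be the delay operator, $(Bx)(s)=x(s-1)$, and put $p=1-\sum c_{t'}B^{t-t'}$. This polynomial has degree less than $n_{k-2}$, and $px$ vanishes on $(t-n_{k-1},t]$. Let $q$ be the corresponding polynomial at a later dependent time $t^*\in J$. Since $q$ has constant term $1$,
$$(qpx)(t+1)=(px)(t+1).$$
On the other hand, $(pqx)(t+1)$ uses only values of $qx$ on $(t^*-n_{k-1},t^*]$, which are zero. As $p$ and $q$ commute, (9) follows.

Given $\mathcal G_k$ and the preceding $n_k$ entries, we can now encode the entries $x(t+1)$, $t\in J$, in chronological order. At the first $(k,i)$-critical time, use $k$ bits to name the last dependent time for $i$, or to say that there is none. Send $x_i(t+1)$ at that dependent time and at the independent times. Property 1 and (9) supply all other bits.

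This is a prefix code of length at most $(k+2)\sum_iR_{k,i}(J)$. Entropy is at most the expected length of a prefix code, and eight such intervals take us from $W_k$ to $W_{k+1}$. Therefore
$$H(W_{k+1}\mid W_k,\mathcal G_k)\le8(k+2)D_k .$$

Now fix an interval $J'\subset(n_{k+1},2n_{k+1}]$ of $n_{k-1}$ times. Let $Z$ list its independent $(k+1,i)$-critical times for each $i$. Given $W_{k+1}$ and $\mathcal G_k$, the list for $i$ is known to be empty unless $J'$ contains a $(k,i)$-critical time. Otherwise it can be sent with $k$ bits per element, including a continuation bit, and one final stop bit. Since $J'$ consists of two intervals of length $n_{k-2}$,
$$H(Z\mid W_{k+1},\mathcal G_k)\le kD_{k+1}+2D_k .$$

A list of length $R$ confines $R$ linearly independent integer forms in $\xi_{k,i}$ to known intervals of length $2\tau_{k+1}$. Choose $R$ coordinates on which their determinant is nonzero, and hence at least $1$ in absolute value. Fixing the other coordinates shows that the restrictions have probability at most $2^{-R\Delta_k}$, where now $\Delta_k=\log_2(\delta_k/\tau_{k+1})$. Different components are independent. Lemma 4 and (7) give
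$$U_{k+1}-U_k\le(8k+18)D_k-(\Delta_k-k)D_{k+1}.$$

By (6),
$$\Delta_k\ge\log_2(\omega_{n_k}/\omega_{n_{k+1}})-k-O(1).$$
The hypothesis implies $\Delta_k\ge9k+26$ for large $k$. Hence $U_k+(8k+18)D_k$ is eventually nonincreasing. ∎

*Proof of Theorem 2*: Openness follows from Lemma 1. For density, take $g$ from Lemma 5 or Lemma 6, as appropriate. We show that $f+g$ is almost surely tame.

Regard $g$ as the sequence $(g^{(k)})$, a point of a compact product of cubes. Consider the pairs $(g,\mu)$ in which $\mu$ is an invariant probability on $X_{f+g}$, and either $f+g$ is tame or $\mu$ has no atoms. This set is Borel: the first condition is closed, tameness is open, and the measures without atoms form a $G_\delta$ set. By Lemma 2, its section is nonempty for almost every $g$.

The Jankov–von Neumann theorem [18] states that a Borel subset of a product of Polish spaces has a universally measurable selection on its projection. We obtain a measurable choice $g\mapsto\mu_g$. Drawing $x$ from $\mu_g$ gives a stationary solution, and
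$$\mathbb E\,H_{\mu_g}(W_k)=H(W_k\mid g)\le U_k\le\sup_jU_j<\infty .$$

If $\mu_g$ has no atoms, compactness and shift invariance show that the largest probability of a word of length $n$ tends to zero. In that case $H_{\mu_g}(W_k)\to\infty$. By Fatou's lemma this event has probability zero, so $f+g$ is almost surely tame. Since $\|g\|_\omega\le C\varepsilon$ and $\varepsilon$ is arbitrary, density follows. ∎

Theorems 1 and 2, together with Lemma 1, give the following.

*Corollary*: Suppose that $\omega_{2n}/\omega_n$ converges. The rules with a chaotic attractor have nonempty interior in $\mathcal R_\omega$ if and only if the limit is positive.

## 5. Conclusion.

The Cantor attractors considered in Ref. [1] exist for whole open sets of threshold rules. Among moduli for which $\omega_{2n}/\omega_n$ converges, the Corollary says exactly when this happens. It happens for $\omega_n=n^{-\alpha}$, however large $\alpha$ is. It fails for $\omega_n=\exp(-(\log n)^\beta)$ with any $\beta>1$, and for Lipschitz rules in the metric of Ref. [1].

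A single inhibitory neuron with a power-law memory tail already shows the effect. Its aperiodicity survives small changes of its threshold and of all its weights, as well as the addition of small nonlinear terms. In particular, it has no periodic orbit on an entire interval of thresholds. The typical periodicity known for exponential forgetting therefore extends to no polynomial rate.

The chaos obtained here is that of Ref. [1], namely transitivity and sensitivity. The attractors have zero topological entropy, because the blanks of $(v_k*)^\infty$ have density $1/P_k\to0$. They are stable in the sense of Definition 3, but we do not claim that each has an open basin.

Two cases remain open. One is that of irregular moduli, for which $\omega_{2n}/\omega_n$ has lower limit zero and positive upper limit. The other concerns perturbations restricted to neural networks. There Theorem 2 excludes robust chaos for $\exp(-(\log n)^\beta)$ when $\beta>2$, and we do not know the answer for $1<\beta\le2$.
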